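\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Maximal number of exponents]{The maximal number of exponents of orbifold Landau--Ginzburg models of Calabi--Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the largest number of exponents of an orbifold Landau--Ginzburg model of Calabi--Yau type in every sufficiently large dimension. In these dimensions, this proves the conjecture of Esser, Totaro and Wang on extremal Betti numbers and Euler numbers for quasi-smooth Calabi--Yau hypersurfaces and their quotients by finite volume-preserving groups of linear symmetries.
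\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a projective variety of dimension $n$ with quotient singularities and trivial canonical class. From its orbifold Hodge numbers one forms the total Betti number and the Euler number
\[
b(X)=\sum_{p,q}h^{p,q}_{\rm orb}(X),\qquad \chi(X)=\sum_{p,q}(-1)^{p+q}h^{p,q}_{\rm orb}(X).
\]
A basic question is how large these numbers can be for given $n$.

The same question arises in singularity theory. Let $f$ be a weighted homogeneous polynomial with an isolated singularity and let $G$ be a finite group of diagonal symmetries of determinant one. The Hodge numbers of $(f,G)$ are the multiplicities of its exponents. W.~Ebeling and A.~Takahashi \cite{ET} expressed the variance of the exponents through the dimension $\hat c$ of $f$ and the signed number $\mu_{(f,G)}$ of exponents.

\begin{theorem}[Ebeling--Takahashi]\label{thm:ET}
One has ${\rm Var}_{(f,G)}=\frac{1}{12}\hat c\cdot\mu_{(f,G)}$.
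\end{theorem}

This leaves open how many exponents there can be for given $\hat c$. We study the problem for models of Calabi--Yau type, where $f$ has $n+2$ variables whose weights add up to $1$. Then $\hat c=n$, and $f$ defines a Calabi--Yau hypersurface $X_f$ in a weighted projective space.

The largest known examples come from Sylvester's sequence $s_0=2$, $s_{i+1}=s_i(s_i-1)+1$. Put
\[
m:=s_n-1,\qquad H_n:=2(s_0-1)(s_1-1)\cdots(s_n-1),
\]
so that $H_2=24$, $H_3=1008$ and $H_4=1820448$. Let $X_1,X_2,X_3$ be the hypersurfaces defined by
\[
x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+
\begin{cases}
y^{2m-1}z+z^{2m},\\
y^{m+1}+z^{m(m+1)},\\
y^{2m-1}+yz^{2m},
\end{cases}
\]
respectively. L.~Esser, B.~Totaro and C.~Wang computed their invariants and conjectured that they are extremal \cite[Theorem~5.1, Conjecture~5.3]{ETW}.

\begin{theorem}[Esser--Totaro--Wang]\label{thm:ETW}
One has $b(X_i)=H_n$ for $i=1,2,3$. For even $n$ the three Euler numbers equal $H_n$. For odd $n$ they are $-(1-\frac2m)H_n$, $0$ and $(1-\frac2m)H_n$.
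\end{theorem}

\begin{conjecture*}[Esser--Totaro--Wang]
Every $X$ as above satisfies $b(X)\le H_n$. If $n$ is odd, then $|\chi(X)|\le(1-\frac2m)H_n$.
\end{conjecture*}

For $n=3$ these are the bounds $1008$ and $960$ which are known for toric hypersurfaces from the computer classification of M.~Kreuzer and H.~Skarke \cite{KS2}. Smooth varieties with $b=H_n$ were constructed by J.~Singh \cite{Si}. A recent preprint of K.~Xu \cite{X} shows that the Hodge numbers of strict Calabi--Yau threefolds are bounded. Sharp bounds of Sylvester type are known in high dimensions for volumes of lattice simplices and of toric Fano varieties \cite{AKN,BKN}. We know of no earlier proof of the conjectured bounds for weighted hypersurfaces in an infinite range of dimensions.

Our aim is to prove the conjecture for the varieties $X_f/G$ in all dimensions $n\ge n_0$, where $n_0$ is an absolute constant, and to determine the cases of equality. We show that $X=X_f/G$ either has the orbifold Hodge numbers of one of $X_1,X_2,X_3$ or satisfies
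\[
b(X)\le\Bigl(1-\frac{1}{8\sqrt m}\Bigr)H_n .
\]
For diagonal groups this is Theorem~\ref{thm:main}. Theorem~\ref{thm:all} extends it to all finite groups, and Corollary~\ref{cor:final} gives the consequences for the conjecture and for the variance. We do not settle the full conjecture. Our argument does not cover other Calabi--Yau varieties or the dimensions below $n_0$. The constant $n_0$ is effective, but we have not computed it.

The proof starts from inequalities of O.~Pikhurko \cite{P} and G.~Averkov \cite{A} for lattice simplices. They force the weights of a model with many exponents to be close to the numbers $1/s_i$. We then consider the first variable at which $f$ departs from Sylvester's pattern. The arithmetic of the preceding variables reduces the number of exponents to two main terms. The departure lowers the bound for their sum by more than all other terms can contribute.

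\section{Basic estimates for the number of exponents}

We write ${\bf e}[t]=e^{2\pi\sqrt{-1}t}$ and $N=n+2$, where $n\ge1$.

\begin{definition}
A {\em model} of dimension $n$ is a pair $(f,G)$ of the following kind. The polynomial $f(x_0,\dots,x_{n+1})$ has an isolated singularity at the origin and is weighted homogeneous of degree $1$ for rational weights
\[
w_0\ge\dots\ge w_{n+1}>0,\qquad w_0+\dots+w_{n+1}=1 .
\]
The group $G\subset{\rm SL}_N(\CC)$ is finite, preserves $f$, and contains the element $J={\rm diag}({\bf e}[w_0],\dots,{\bf e}[w_{n+1}])$ in its centre. The model is {\em diagonal} if $G$ consists of diagonal matrices.
\end{definition}

Thus $G$ commutes with the weighted action of $\CC^*$. If $G$ is abelian, it becomes diagonal after a linear change of coordinates which preserves the weights.

For $g\in G$, the restriction $f^g$ of $f$ to the fixed space of $g$ has an isolated singularity. Let $\Omega_{f^g}$ be the space of top forms on this fixed space modulo multiples of $df^g$. It is $\CC$ if the fixed space is zero.

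\begin{definition}
The {\em number of exponents} of $(f,G)$ is
\[
b(f,G):=\sum_{[g]}\dim\,(\Omega_{f^g})^{Z(g)},
\]
where $[g]$ runs over the conjugacy classes and $Z(g)$ is the centralizer.
\end{definition}

For a diagonal model this is the sum of the Hodge numbers $h^{p,q}(f,G)$ of \cite{ET}. By the formula for the E-function in \cite[\S1]{ET}, these Hodge numbers depend only on the weights and on $G$.

For commuting $g,h\in G$, let $n_g$ be the dimension of the fixed space of $g$ and $n_{g,h}$ that of the common fixed space. Let $\mu_{g,h}$ be the product of the numbers $1/w-1$ over the weights $w$ of the common fixed space. In particular, $\mu:=\mu_{1,1}$ is the Milnor number of $f$. The trace of $h$ on $\Omega_{f^g}$ is $(-1)^{n_g-n_{g,h}}\mu_{g,h}$ (see \cite{V} and \cite[\S\S1--2]{ET}). Hence
\begin{equation}\label{eq:trace}
b(f,G)=\frac1{|G|}\sum_{gh=hg}(-1)^{n_g-n_{g,h}}\mu_{g,h}.
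\end{equation}

The orbifold $[X_f/(G/\langle J\rangle)]$ is effective and carries a nowhere vanishing $n$-form. So its isotropy groups contain no reflections, and $X_f/G$ is a projective variety with quotient singularities and trivial canonical class.

\begin{proposition}\label{prop:CR}
One has $b(X_f/G)=b(f,G)$. For a diagonal model, $h^{p,q}_{\rm orb}(X_f/G)=h^{p+1,q+1}(f,G)$.
\end{proposition}

\begin{proof}
The second statement is the theorem of A.~Chiodo and Y.~Ruan \cite{CR}. For general $G$, put $Y=f^{-1}(0)\setminus\{0\}$. The definition of orbifold cohomology gives
\[
b(X_f/G)=\frac1{|G|}\sum_{gh=hg}\ \frac1{|\langle J\rangle|}\sum_{\lambda\in\CC^*}{\rm tr}\bigl(h\mid H^*(Y^{g\lambda}/\CC^*,\CC)\bigr).
\]
As in \eqref{eq:trace}, the term of $(g,h)$ does not depend on $G$. The two sums agree for every abelian subgroup $A\ni J$. By induction on $|A|$, their parts with $\langle g,h,J\rangle=A$ agree. Now sum over $A$.
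\end{proof}

From here to the end of Section~\ref{sec:main}, all models are diagonal. Since the singularity is isolated, the following holds.
\begin{itemize}
\item[(I)] On a coordinate subspace of dimension $k$, at least $k$ partial derivatives of $f$ are not identically zero. In particular, for every $i$ the polynomial $f$ contains a monomial $x_i^a$ or $x_i^ax_l$ with $l\ne i$.
\end{itemize}
Let $L\subset\QQ^N$ be the lattice of all $u$ with ${\rm diag}({\bf e}[u_0],\dots,{\bf e}[u_{n+1}])\in G$. It contains $w=(w_0,\dots,w_{n+1})$, and $L/\ZZ^N\cong G$.

\begin{lemma}\label{lem:interior}
If $u\in L$ satisfies $\sum u_i=0$ and $u_i>-w_i$ for all $i$, then $u=0$.
\end{lemma}

\begin{proof}
The $u$-weight of a monomial of $f$ is an integer greater than $-1$, so it is non-negative. Suppose that $u\ne0$, and choose $i$ such that $u_i/w_i=-c<0$ is minimal. The monomial given by (I) must have the form $x_i^ax_l$, and $u_l\ge caw_i=c(1-w_l)$. On the other hand, $\sum_{k\ne l}u_k\ge-c(1-w_l)$. Both inequalities are therefore equalities, and $u_k=-cw_k<0$ for all $k\ne l$. So $x_l$ divides $f$. This is impossible for an isolated singularity in at least three variables.
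\end{proof}

The next lemma is a form of the inequalities of Pikhurko \cite{P} and Averkov \cite{A} with additional coefficients $\varphi_l$.

\begin{lemma}\label{lem:mink}
Let $T$ be a finite set and let $\Gamma\subset\QQ^T$ be a lattice containing $\ZZ^T$. Let $\varphi(u)=\sum\varphi_lu_l$ be integral on $\Gamma$, with all $\varphi_l>0$. Let $w\in\Gamma$ have positive entries and satisfy $\varphi(w)=1$. Assume that $u=0$ is the only element of $\Gamma$ with $\varphi(u)=0$ and $u_l>-w_l$ for all $l$. Then
\begin{align}
[\Gamma\cap\QQ^K:\ZZ^K]\prod_{l\in K\setminus\{k\}}w_l&\le\varphi_k &&\text{for }k\in K\subset T,\label{eq:mink1}\\
\prod_{l\in K}w_l&\le1-\sum_{l\in K}\varphi_lw_l&&\text{for }K\subsetneq T.\label{eq:mink2}
\end{align}
\end{lemma}

\begin{proof}
The map $u\mapsto((u_l)_{l\in K\setminus\{k\}},\varphi(u))$ sends $\Gamma\cap\QQ^K$ to a lattice of covolume $\varphi_k/[\Gamma\cap\QQ^K:\ZZ^K]$. The last coordinate is integral, so the sublattice $\varphi=0$ has at most this covolume. If \eqref{eq:mink1} fails, Minkowski's theorem gives a non-zero $u$ in this sublattice with $|u_l|<w_l$ for $l\in K\setminus\{k\}$. After a change of sign we have $u_k\ge0$, which contradicts the assumption.

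For $y\in\ZZ^K$ put $u=y-\varphi(y)w$, so that $u\in\Gamma$ and $\varphi(u)=0$. The map $y\mapsto(u_l)_{l\in K}$ has determinant $1-\sum_{l\in K}\varphi_lw_l>0$. If \eqref{eq:mink2} fails, we obtain $u\ne0$ with $|u_l|<w_l$ for $l\in K$. We may assume that $\varphi(y)\le0$. Then $u_l\ge0$ for $l\notin K$, again a contradiction.
\end{proof}

By Lemma~\ref{lem:interior}, this applies to $\Gamma=L$ with all $\varphi_l=1$. Put
\[
\Lambda:=\frac1{w_0w_1\cdots w_n}.
\]
For $I\subset\{0,\dots,n+1\}$, let $S_I$ be the sum of $\mu_{g,h}/|G|$ over the pairs $(g,h)$ whose common fixed coordinates are exactly the $x_i$, $i\in I$.

\begin{proposition}\label{prop:crude}
One has $|G|\le\Lambda$ and $S_I\le\Lambda$ for all $I$. Suppose that $I$ and its complement are non-empty, and let $l$ be the largest element of the one which does not contain $n+1$. Then $S_I\le\Lambda w_l$. In particular, $b(f,G)\le\sum_IS_I\le2^N\Lambda$.
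\end{proposition}

\begin{proof}
Let $K$ be the complement of $I$ and let $G^I$ be the subgroup fixing all $x_i$, $i\in I$. Then
\[
S_I\le|G^I|\cdot\frac{|G^I|}{|G|}\cdot\prod_{i\in I}\frac1{w_i}.
\]
By \eqref{eq:mink1}, we have $|G^I|\le w_k/\prod_{i\in K}w_i$ for every $k\in K$. Since ${\bf e}[w_i]$ has order at least $1/w_i$, we have $|G^I|/|G|\le w_i$ for every $i\in I$. Use one of these estimates with the index $n+1$. If $I$ and $K$ are both non-empty, use the other with the index $l$.
\end{proof}

\section{Weights of models with many exponents}

Put $m_l:=s_l-1=s_0\cdots s_{l-1}$, so that $m=m_n$ and $\sum_{i<l}1/s_i=1-1/m_l$. The $s_i$ are pairwise coprime. For $l\ge1$ one has $m_l\ge2^{2^{l-1}}$ and $m_{l-1}<\sqrt{m_l}<s_{l-1}$. With $\rho_j:=\prod_{i<j}(1-1/s_i)$ we have
\begin{equation}\label{eq:rho}
H_n=2\rho_nm^2,\qquad \rho_n>\tfrac14,\qquad 1-\frac1{m_j}\le\frac{\rho_n}{\rho_j}\le1\quad(j\le n).
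\end{equation}

The following lemma is a quantitative form of the majorization argument for Egyptian fractions in \cite{So}. Let $\eta(t)=\log t-1+1/t$. This function is non-negative, and $\eta(t)\to0$ implies $t\to1$.

\begin{lemma}\label{lem:abel}
Let $\xi_0\ge\dots\ge\xi_{k-1}>0$.
\begin{enumerate}
\item Let $y_i>0$ and $\xi_i-y_i=D_i-D_{i+1}$ for $i<k$, where $D_0,\dots,D_{k-1}\ge0$. Then
\[
\log\prod_{i<k}\frac{\xi_i}{y_i}\ \ge\ \sum_{i<k}\eta\Bigl(\frac{\xi_i}{y_i}\Bigr)-\frac{D_k}{\xi_{k-1}}.
\]
In particular, if $\sum_{i\ge l}\xi_i\ge\sum_{i\ge l}y_i$ for all $l$, then $\prod\xi_i\ge\prod y_i$.
\item If $\prod_{i<l}\xi_i\le1-\sum_{i<l}\xi_i$ for all $l\le k$, then $1-\sum_{i<l}\xi_i\ge1/m_l$ for all $l\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\log(\xi_i/y_i)=\eta(\xi_i/y_i)+(D_i-D_{i+1})/\xi_i$ and
\[
\sum_{i<k}\frac{D_i-D_{i+1}}{\xi_i}=\frac{D_0}{\xi_0}+\sum_{l=1}^{k-1}D_l\Bigl(\frac1{\xi_l}-\frac1{\xi_{l-1}}\Bigr)-\frac{D_k}{\xi_{k-1}}.
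\]
This gives (1). For (2), take $y_i=1/s_i$ and $D_l=1-\sum_{i<l}\xi_i-1/m_l$. If $l$ were the first index with $D_l<0$, then (1) would give $\prod_{i<l}\xi_i>1/m_l>1-\sum_{i<l}\xi_i$.
\end{proof}

Put $\eps_l:=w_l+\dots+w_{n+1}$. By \eqref{eq:mink2} and Lemma~\ref{lem:abel},
\begin{equation}\label{eq:eps}
w_0\cdots w_{l-1}\le\eps_l,\qquad\eps_l\ge\frac1{m_l},\qquad w_l\ge\frac1{Nm_l}\qquad(l\le n).
\end{equation}
Below, the constants in $O(\cdot)$ are absolute, and $o(1)$ tends to zero as $n\to\infty$, uniformly in the model.

\begin{proposition}\label{prop:weights}
Assume that $n$ is sufficiently large and that
\begin{equation}\label{eq:large}
\Lambda\ge m^2\exp(-n^5).
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item $s_iw_i=1+o(1)$, uniformly for $i<n/2$.
\item $\eps_l\le m_l^{-0.99}$ for $1\le l\le n$.
\item $w_0>w_1>\dots>w_n$, and $w_l>2\eps_{l+1}$ for $2\le l<n$.
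\item $\Lambda\le2m^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\prod_{l\le n}m_lw_l=\rho_nm^2/\Lambda\le\exp(n^5)$, and each factor is at least $1/N$. Hence
\[
1\le r_l:=m_l\eps_l\le N^{n+1}\exp(n^5)\le R:=\exp(2n^5)\qquad(l\le n).
\]
Let $t=\lceil n/2\rceil$. For large $n$ we have $R\le m_{t-1}^{0.01}$, which gives (2) for $l\ge t$.

Put $\pi_l=\prod_{i<l}s_iw_i$. Then $\pi_l\le r_l$ by \eqref{eq:eps}. For $t\le l<n$ we have
\[
s_lw_l=s_l(\eps_l-\eps_{l+1})\ge r_l-\frac{r_{l+1}}{m_l}\ge\pi_l\Bigl(1-\frac R{m_t}\Bigr).
\]
With $\gamma=2R/m_t$, it follows that $\log\pi_{l+1}-\gamma\ge2(\log\pi_l-\gamma)$. Since $\pi_n\le R$, we get $\log\pi_t\le\gamma+2^{t-n}\log R=o(1)$. Now apply Lemma~\ref{lem:abel}(1) with $k=t$, $\xi_i=w_i$, $y_i=1/s_i$ and $D_l=\eps_l-1/m_l$. It gives
\[
\sum_{i<t}\eta(s_iw_i)\le\log\pi_t+\frac{\eps_t}{w_{t-1}}\le\log\pi_t+\frac{RN}{s_{t-1}}\le o(1).
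\]
This proves (1). For $1\le l<t$ we deduce $\eps_l\le(1+o(1))/m_l+R/m_t=(1+o(1))/m_l$, which completes (2).

For $2\le l<n$ we have $\eps_{l+1}\le m_{l+1}^{-0.99}<1/(3m_l)\le\eps_l/3$. Together with (1), this gives (3). Finally, compare the decreasing sequence $(w_0,\dots,w_{n-1},\eps_n)$ with $(1/s_0,\dots,1/s_{n-1},1/m)$. Lemma~\ref{lem:abel}(1) gives $w_0\cdots w_{n-1}\eps_n\ge1/m^2$. Since $w_n\ge\eps_n/2$, (4) follows.
\end{proof}

\section{The maximal number of exponents}\label{sec:main}

We fix a large absolute constant $j_0$. We shall use finitely many numerical inequalities in $j$ and $m_j$ which hold for all large $j$, and $j_0$ is chosen so that they hold for $j\ge j_0$. Until Theorem~\ref{thm:main} we assume that $n$ is sufficiently large in terms of $j_0$ and that \eqref{eq:large} holds.

\begin{definition}
An index $j$ with $j_0\le j\le n$ is {\em regular} if, for every $i<j$, the polynomial $f$ contains $x_i^{s_i}$ or a monomial $x_i^{s_i}x_{\kappa(i)}$ with $\kappa(i)\ge j$. In the first case we call $i$ a {\em Fermat index}.
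\end{definition}

\begin{lemma}\label{lem:regular}
The index $j_0$ is regular. For every regular $j$, the indices $\kappa(i)$ can be chosen pairwise distinct.
\end{lemma}

\begin{proof}
Let $i<j_0$ and take a monomial $x_i^a$ or $x_i^ax_l$ as in (I). If $l<j_0$, then $a/s_i+1/s_l=1+o(1)$ by Proposition~\ref{prop:weights}(1). This is impossible for large $n$, since $s_i$ and $s_l$ are coprime. In the remaining cases $|a/s_i-1|\le m_{j_0}^{-0.99}+o(1)<1/s_i$, so $a=s_i$.

Now let $j$ be regular and put $M=m_j$. For $i<j$ we have $w_i=(1-d_i)/s_i$ with $0\le d_i\le\eps_j\le M^{-0.99}$. Consider a monomial of $f$ of the form $\prod_{i<j}x_i^{a_i}$ or $x_l\prod_{i<j}x_i^{a_i}$ with $l\ge j$, in which at most four $a_i$ are non-zero. The number $\sum a_i/s_i$ differs from $1$ by at most $2M^{-0.99}$, and its denominator is at most $s_{j-4}\cdots s_{j-1}\le2M^{15/16}$. So it equals $1$. By coprimality, $\prod x_i^{a_i}$ is a single power $x_i^{s_i}$.

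Fix $d>0$ and let $I$ consist of at most three indices $i<j$ with $d_i=d$. By what we have just shown, $\partial f/\partial x_l$ is non-zero on $\CC^I$ only if $l\ge j$ and $f$ contains $x_i^{s_i}x_l$ for some $i\in I$. Then $w_l=d$, which holds for at most two $l$ by Proposition~\ref{prop:weights}(3). So (I) implies that at most two indices $i$ have $d_i=d$. If there are two, then (I) also shows that they can be matched with different $l$.
\end{proof}

For a regular $j$ we make such a choice and use the following notation. Put $M=m_j$ and $T=\{j,\dots,n+1\}$. For $l\in T$ let $c_l=1-1/s_i$ if $l=\kappa(i)$, and $c_l=1$ if there is no such $i$. Put $v_l=c_lw_l$. Then
\begin{equation}\label{eq:v}
\sum_{l\in T}v_l=\frac1M,\qquad v_l\le w_l\le2v_l .
\end{equation}
Define linear forms on $\QQ^N$ by
\[
\varphi(u)=M\sum_{l\in T}c_lu_l,\qquad\lambda_i(u)=s_iu_i+u_{\kappa(i)}\quad(i<j),
\]
where $u_{\kappa(i)}$ is omitted for a Fermat index. All of them have the value $1$ at $w$. Let $\Gamma$ be the projection of $L$ to $\QQ^T$.

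\begin{lemma}\label{lem:tail}
The forms $\varphi$ and $(\lambda_i-\varphi)/s_i$ are integral on $L$. The group $G$ acts faithfully on $\CC^T$, so that $[\Gamma:\ZZ^T]=|G|$. The lattice $\Gamma$, the form $\varphi$ and the vector $(w_l)_{l\in T}$ satisfy the assumptions of Lemma~\ref{lem:mink}.
\end{lemma}

\begin{proof}
The $\lambda_i$ are integral on $L$ because $f$ is invariant. So is
\[
\sum_{i=0}^{n+1}u_i=\frac{\varphi(u)}M+\sum_{i<j}\frac{\lambda_i(u)}{s_i}=\varphi(u)+\sum_{i<j}\frac{\lambda_i(u)-\varphi(u)}{s_i}.
\]
The first equality shows that $\varphi$ is integral. The second then gives the claim on $(\lambda_i-\varphi)/s_i$, by coprimality.

It follows that an element of $\Gamma$ with $\varphi=0$ has a lift $u\in L$ with all $\lambda_i(u)=0$, and that every lift is congruent to this one modulo $\ZZ^N$. Applied to the zero element, this proves faithfulness. In general, $\sum u_i=0$ for this lift. Suppose that $u_l>-w_l$ for all $l\in T$. Then $\varphi(u)=0$ and \eqref{eq:v} give $u_l<2/M\le1-w_l$. For $i<j$, the entry $u_i$ is $0$ or $-u_{\kappa(i)}/s_i$, so $u_i>-w_i$. Hence $u=0$ by Lemma~\ref{lem:interior}.
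\end{proof}

Let $\nu(G)$ be the number of elements of $G$ which fix only the origin. Put
\[
\alpha:=\frac{\rho_jM}{|G|\prod_{l\in T}w_l},\qquad\beta:=\frac{\rho_j|G|}{\prod_{l\in T}c_l}.
\]

\begin{proposition}\label{prop:two}
If $j$ is regular, then
\[
b(f,G)=\frac\mu{|G|}+\nu(G)+O\Bigl(\frac{2^jm^2}M\Bigr)\le\alpha+\beta+O\Bigl(\frac{2^jm^2}M\Bigr).
\]
\end{proposition}

\begin{proof}
Let $F$ be the set of Fermat indices. If an element of $G$ fixes $x_i$ with $i<j$ and $i\notin F$, then it fixes $x_{\kappa(i)}$. Since $J\in G$, the group $G$ maps onto $\prod_{i\in F}\ZZ/s_i\ZZ$.

Suppose that $g$ fixes no $x_l$ with $l\in T$. Its fixed coordinates then form a subset $I\subset F$, and the weights of $\Omega_{f^g}$ are the numbers $\sum_{i\in I}a_i/s_i$ with $0<a_i<s_i$. For $I\ne\emptyset$ none of them is an integer, so $J$ has no invariants. These $g$ therefore contribute exactly $\nu(G)$ to $b(f,G)$.

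At most $|G|\sum_{l\in T}w_l\le2\Lambda/M$ elements $g$ remain. We divide their terms in \eqref{eq:trace} according to the set $I$ of coordinates fixed by both $g$ and $h$.

If $T\subset I$, then $g=h=1$ by Lemma~\ref{lem:tail}. This term is $\mu/|G|$.

If $T\cap I=\emptyset$, then $I\subset F$. For given $g$, the sum of the absolute values of these terms is at most
\[
\frac1{|G|}\sum_{h\in G}\ \prod_{i\in F,\ hx_i=x_i}(s_i-1)=\prod_{i\in F}\Bigl(2-\frac2{s_i}\Bigr)\le2^j .
\]

In all other cases the index $l$ of Proposition~\ref{prop:crude} is at least $j$. There are $2^{l+1}$ sets $I$ with given $l$. By \eqref{eq:v} and Proposition~\ref{prop:weights}(2), these terms contribute in absolute value at most
\[
\Lambda\sum_{l=j}^n2^{l+1}w_l=O(2^j\Lambda/M).
\]
Since $\Lambda\le2m^2$, the equality follows.

For the inequality, note that $\nu(G)\le|G|\prod_{i\in F}(1-1/s_i)=\beta$. With $d_i=1-s_iw_i$ we have $\sum_{i<j}d_i\le2/M$ and
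\[
\prod_{i<j}\Bigl(\frac1{w_i}-1\Bigr)\le\prod_{i<j}(s_i-1)\frac{1+d_i}{1-d_i}=\rho_jM\bigl(1+O(1/M)\bigr).
\]
Hence $\mu/|G|\le\alpha(1+O(1/M))$. Finally, $\alpha\le\Lambda$, because $|G|\ge1/w_{n+1}$ and $M\le1/(w_0\cdots w_{j-1})$.
\end{proof}

The relative error in this estimate is $O(2^j/M)$. We show next that a departure from Sylvester's pattern at the index $j$ causes a relative loss of order at least $1/\sqrt M$.

\begin{proposition}\label{prop:loss}
If $j<n$ is regular and $j+1$ is not, then
\[
b(f,G)\le\Bigl(1-\frac1{8\sqrt M}\Bigr)H_n .
\]
\end{proposition}

\begin{proof}
Put $\sigma_l=v_l+\dots+v_{n+1}$, $\sigma=\sigma_{j+1}$ and $\delta=1/(2\sqrt M)$.

a) We claim that
\begin{equation}\label{eq:gap}
\sigma\ge\frac1{M(M-m_{j-1}+3)}\ge\frac{1+\delta}{m_{j+1}}.
\end{equation}
The second inequality follows from $m_{j-1}>\sqrt M-1$.

Suppose that $c_j<1$. Then $Mc_j\le M-m_{j-1}$. Inequality \eqref{eq:mink2} for $\Gamma$ and $K=\{j\}$ reads $w_j\le M\sigma$. So $1/M=v_j+\sigma\le(Mc_j+1)\sigma$, and the claim follows.

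Suppose that $c_j=1$, so that all $\kappa(i)$ exceed $j$ and $w_j=1/M-\sigma$. Take a monomial $x_j^a$ or $x_j^ax_l$ as in (I). We can write $aw_j=\gamma-\theta$ with $|\theta|\le2\sigma$, where $\gamma=1-1/s_l$ if a factor $x_l$ with $l<j$ occurs, and $\gamma=1$ otherwise. Then
\[
k:=a-M\gamma=M(a\sigma-\theta)
\]
is an integer. It is positive because $a>2$. Consequently
\[
\sigma\ge\frac k{M(a+2)}=\frac k{M(M\gamma+k+2)}.
\]
This gives the claim if $\gamma<1$ or $k\ge2$. If $\gamma=1$ and $k=1$, then $a=s_j$ and $j+1$ is regular, which was excluded.

b) The sequence $1/s_0,\dots,1/s_{j-1},v_j,\dots,v_{n-1},\sigma_n$ is decreasing by \eqref{eq:v} and Proposition~\ref{prop:weights}(3). Inequality \eqref{eq:mink2} for $\Gamma$ gives $v_j\cdots v_{l-1}\le M\sigma_l$ for $j\le l\le n$. Hence $\sigma_l\ge1/m_l$ by Lemma~\ref{lem:abel}(2).

In the sequence $(1/s_j,\dots,1/s_{n-1},1/m)$, subtract $\delta/m_{j+1}$ from the first entry and add it to the second. By \eqref{eq:gap}, the tail sums of the result are at most those of $(v_j,\dots,v_{n-1},\sigma_n)$. Lemma~\ref{lem:abel}(1) gives
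\[
v_j\cdots v_{n-1}\sigma_n\ge\Bigl(1-\frac\delta M\Bigr)(1+\delta)\frac M{m^2}\ge\Bigl(1+\frac\delta2\Bigr)\frac M{m^2}.
\]
Therefore
\[
U:=\frac{\rho_jM}{v_j\cdots v_{n-1}\sigma_n}\le\frac{\rho_jm^2}{1+\delta/2}.
\]

c) Let $k\in\{n,n+1\}$ be such that $v_k$ is minimal, and write $v_k=t\sigma_n$ with $0<t\le1/2$. Both $\alpha$ and $\beta$ are at most
\[
V:=\frac{\rho_jM}{\prod_{l\in T\setminus\{k\}}v_l}=\frac U{1-t}.
\]
For $\alpha$ this follows from $|G|\ge1/w_k$. For $\beta$ it follows from \eqref{eq:mink1}, which gives $|G|\prod_{l\in T\setminus\{k\}}w_l\le Mc_k$. Moreover, $\alpha\beta=\rho_jV/v_k\le mV/t$.

If $t\le1/M$, then $\alpha+\beta\le2V=2U+O(m^2/M)$. If $t>1/M$, then $(V-\alpha)(V-\beta)\ge0$ and $M^2\le m$ give
\[
\alpha+\beta\le V+\frac{\alpha\beta}V\le2U+mM\le2U+\frac{m^2}M .
\]
By Proposition~\ref{prop:two} and \eqref{eq:rho}, we obtain
\[
b(f,G)\le H_n\Bigl(1-\frac\delta2+O\Bigl(\frac{2^j}M\Bigr)\Bigr)\le H_n\Bigl(1-\frac\delta4\Bigr).\qedhere
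\]
\end{proof}

\begin{proposition}\label{prop:last}
Suppose that $n$ is regular. Then $b(f,G)\le(1-\frac1{8\sqrt m})H_n$, or $X_f/G$ has the orbifold Hodge numbers of one of $X_1,X_2,X_3$.
\end{proposition}

\begin{proof}
Here $j=n$ and $M=m$. Write $y=x_n$, $z=x_{n+1}$, $c=c_n$ and $c'=c_{n+1}$. The numbers $p=|G|w_{n+1}$ and $q=|G|w_n$ are positive integers, and $|G|=m(cq+c'p)$ by \eqref{eq:v}. With $A=mc/p$ and $A'=mc'/q$ we get
\begin{equation}\label{eq:AA}
\alpha+\beta=\rho_nm\Bigl(A+\frac mA+A'+\frac m{A'}\Bigr).
\end{equation}

a) We describe the invariant monomials. Let $\psi(u)=pu_n-qu_{n+1}$. This is $|G|$ times the determinant of $(u_n,u_{n+1})$ and $(w_n,w_{n+1})$, so it is integral on $\Gamma$. The map $(\varphi,\psi)$ has determinant $-|G|$ and therefore identifies $\Gamma$ with $\ZZ^2$.

Regard the exponent vector of a Laurent monomial as a linear form on $\QQ^N$. If the monomial has degree one and contains $x_i$ with exponent $a_i$ for $i<n$, then this form is
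\[
\varphi+\sum_{i<n}a_i\frac{\lambda_i-\varphi}{s_i}+k\psi
\]
for some $k\in\QQ$. By Lemma~\ref{lem:tail}, such a form is integral on $L$ if and only if $k\in\ZZ$. So the invariant Laurent monomials of degree one correspond, by an affine bijection, to the pairs $(a,k)\in\ZZ^n\times\ZZ$. The exponent of $y$ is
\begin{equation}\label{eq:expy}
\sum_{\kappa(i)=n}\frac{a_i}{s_i}+mc\Bigl(1-\sum_{i<n}\frac{a_i}{s_i}\Bigr)+kp .
\end{equation}
The chosen monomials $x_i^{s_i}$ and $x_i^{s_i}x_{\kappa(i)}$ have $k=0$. The pair $(0,k)$ gives $y^{p(A+k)}z^{q(A'-k)}$.

b) Put $s=s_{n-1}<\sqrt m+1$. By (I), the polynomial $f$ contains a power of $z$ multiplied by $1$, by $y$, or by some $x_i$ with $i<n$. In the first two cases $mc+kp\in\{0,1\}$, so $p\in\{mc,mc-1\}$ or $A\ge2$. In the third case \eqref{eq:expy} vanishes. This gives $p\le(1-1/s)mc+1$, and hence $A\ge1+1/(2s)$. Moreover, $A\le(1-1/s)m$ unless $c=p=1$.

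So $1\le A\le m$ and $A+m/A\le m+1$ in all cases. Unless
\begin{equation}\label{eq:special}
c=p=1\quad\text{or}\quad p=mc\quad\text{or}\quad p=mc-1,
\end{equation}
the number $A$ lies between $1+1/(2s)$ and $(1-1/s)m$. By convexity, we then have $A+m/A\le m+1-\sqrt m/3$. The same statements hold for $A'$, $c'$ and $q$. If \eqref{eq:special} or its analogue for $(c',q)$ fails, then \eqref{eq:AA} and Proposition~\ref{prop:two} give
\[
b(f,G)\le H_n\Bigl(1-\frac1{6\sqrt m}+O\Bigl(\frac{2^n}m\Bigr)\Bigr)\le\Bigl(1-\frac1{8\sqrt m}\Bigr)H_n .
\]
We may therefore assume that both hold. The integer parts $[A]$ and $[A']$ then lie in $\{1,m\}$.

c) We show that $p=mc-1$ implies $c=1$. Otherwise $\kappa(h)=n$ for some $h<n$. Apply (I) to the plane with coordinates $x_h,z$. Some derivative other than $\partial f/\partial y$ is non-zero on it. So $f$ contains a monomial $x_h^{a_h}x_i^ez^r$ with $i<n$, $i\ne h$ and $e\in\{0,1\}$. Substituting $mc=p+1$ in \eqref{eq:expy}, we get
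\[
1-\frac e{s_i}+p\Bigl(1-\frac{a_h}{s_h}-\frac e{s_i}+k\Bigr)=0 .
\]
Hence $p$ divides $s_h(s_i-e)$. This is impossible, since $0<s_h(s_i-e)\le m/m_{n-2}<p$. In the same way, $q=mc'-1$ implies $c'=1$.

d) Let $f'$ be the sum of the $n$ chosen monomials and of the two monomials belonging to $(0,-[A])$ and $(0,[A'])$. The first of these two is a power of $z$, except that it has an additional factor $y$ if $p=mc-1$. In that case no $\kappa(i)$ equals $n$, by c). The analogous statement holds for the second. So $f'$ is a sum of polynomials of Fermat, chain and loop type in disjoint sets of variables, and it has an isolated singularity \cite{KS1}. Thus $(f',G)$ is a model with the same Hodge numbers as $(f,G)$.

The variety $X_{f'}/G$ is birational to a hypersurface in the torus $(\CC^*)^N/(G\cdot\CC^*)$. The characters of this torus are the invariant Laurent monomials of degree zero. By a), there are coordinates $\xi_0,\dots,\xi_{n-1},\zeta$ on it in which the hypersurface is
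\[
\xi_0^{s_0}+\dots+\xi_{n-1}^{s_{n-1}}+\zeta^{-[A]}+\zeta^{[A']}=0 .
\]
Birational projective varieties with quotient singularities and trivial canonical class are $K$-equivalent, so they have the same orbifold Hodge numbers \cite{Y}. By Proposition~\ref{prop:CR}, the orbifold Hodge numbers of $X_f/G$ therefore depend only on the unordered pair $[A],[A']$.

For $X_1,X_2,X_3$ with $G=\langle J\rangle$ we have $c=c'=1$, and $(p,q)$ is $(1,1)$, $(1,m)$ and $(m-1,m)$ respectively. These give the pairs $(m,m)$, $(m,1)$ and $(1,1)$, which exhaust the possibilities.
\end{proof}

We can now drop the assumption \eqref{eq:large} and prove our main result.

\begin{theorem}\label{thm:main}
There is a constant $n_0$ such that, for every diagonal model $(f,G)$ of dimension $n\ge n_0$, one of the following holds.
\begin{enumerate}
\item $b(f,G)=H_n$, and $X_f/G$ has the orbifold Hodge numbers of one of $X_1,X_2,X_3$.
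\item $b(f,G)\le\bigl(1-\frac1{8\sqrt m}\bigr)H_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
If \eqref{eq:large} fails, then (2) follows from Proposition~\ref{prop:crude}. Otherwise there is a largest regular index $j$, by Lemma~\ref{lem:regular}. If $j<n$, then Proposition~\ref{prop:loss} gives (2). If $j=n$, apply Proposition~\ref{prop:last}, Proposition~\ref{prop:CR} and Theorem~\ref{thm:ETW}.
\end{proof}

\section{The maximal number of exponents for non-abelian groups}

We now allow $G$ to be an arbitrary finite group as in the definition of a model.

\begin{lemma}\label{lem:jordan}
For large $n$, every model satisfies $b(f,G)\le\exp(n^4)\Lambda$.
\end{lemma}

\begin{proof}
By Schur's form of Jordan's theorem \cite[\S36]{CuR}, the group $G$ has a normal abelian subgroup $A$ of index $e\le\exp(O(N^2\log N))$. We may assume that $J\in A$. The group $A$ is generated by $N$ elements. For a commuting pair $(g,h)$, let $A_0$ be its centralizer in $A$ and let $C=\langle g,h,A_0\rangle$. This is an abelian group containing $J$.

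We claim that the groups $C$ lie in at most $e^{2N+2}$ conjugacy classes. Fix the cosets $gA$ and $hA$. They determine $A_0$ and an action of $\ZZ^2$ on $A$. The commuting pairs in these cosets correspond to the $1$-cocycles of $\ZZ^2$ with values in $A$. Changing the cocycle by a coboundary replaces $C$ by a conjugate. Changing it by a homomorphism to $A_0$ does not change $C$. So the class of $C$ depends only on an element of the cokernel of $H^1(\ZZ^2,A_0)\to H^1(\ZZ^2,A)$.

Let $Q$ be the image of $\ZZ^2$ in $G/A$. The norm map of $Q$ on $A$ has values in $A_0$. It induces multiplication by $|Q|$ on $H^1(\ZZ^2,A)$, because a group acts trivially on its own cohomology. The cokernel is therefore killed by $|Q|\le e$. It is generated by $2N$ elements, so it has order at most $e^{2N}$. There are at most $e^2$ pairs of cosets, and the claim follows.

A group $C$ has at most $|G|/|C|$ conjugates, and $\sum_{g,h\in C}\mu_{g,h}\le2^N|C|\Lambda$ by Proposition~\ref{prop:crude}. Hence \eqref{eq:trace} gives $b(f,G)\le e^{2N+2}2^N\Lambda$.
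\end{proof}

\begin{theorem}\label{thm:all}
For sufficiently large $n$, every model with non-abelian $G$ satisfies $b(f,G)\le\frac45H_n$. In particular, after enlarging $n_0$, Theorem~\ref{thm:main} holds for all models.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:jordan} we may assume \eqref{eq:large}. Proposition~\ref{prop:weights}, applied to $(f,\langle J\rangle)$, gives $w_0>\dots>w_n$. Since $G$ is not abelian, we have $w_n=w_{n+1}$ and $G\subset(\CC^*)^n\times{\rm GL}_2(\CC)$. Let $Z$ be the subgroup which acts by scalars on the last two coordinates. It is central and contains $J$.

The group $\overline G=G/Z\subset{\rm PGL}_2(\CC)$ is not cyclic. So $|\overline G|\ge4$, and the points of $\PP^1$ with non-trivial stabilizer in $\overline G$ form three orbits. Their stabilizers are cyclic of orders $e_1=2$, $e_2\le3$ and $e_3$, where $\sum1/e_i=1+2/|\overline G|$. There are $|\overline G|+2$ such points. Let $A_i\subset G$ be the stabilizer of a point of the $i$-th orbit. It is abelian of order $e_i|Z|$.

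A commuting pair which is not contained in $Z$ fixes exactly two points of $\PP^1$. Summing the terms of \eqref{eq:trace} over the stabilizers of the $|\overline G|+2$ points, we obtain
\[
2\,b(f,G)=b(f,A_1)+b(f,A_2)+b(f,A_3)-b(f,Z).
\]
Apply Proposition~\ref{prop:two} with $j=j_0$ to these four abelian groups, each in coordinates in which it is diagonal. By the choice of $j_0$, each error is at most $\tau H_n$ with $\tau=1/100$. Hence
\[
2\,b(f,G)\le\frac2{|\overline G|}\cdot\frac\mu{|Z|}+\nu(A_1)+\nu(A_2)+\nu(A_3)+4\tau H_n .
\]
By Theorem~\ref{thm:main}, we have $\mu/|Z|\le b(f,Z)+\tau H_n\le(1+\tau)H_n$ and $\nu(A_3)\le b(f,A_3)\le H_n$.

It remains to bound $\nu(A_1)+\nu(A_2)\le5|Z|$. In the lattice $L$ of $(f,Z)$, take the sublattice $u_n=u_{n+1}$, with coordinates $u_0,\dots,u_n$ and $\varphi=u_0+\dots+u_{n-1}+2u_n$. It contains $\ZZ^{n+1}$ with index $|Z|$. Lemmas~\ref{lem:interior} and~\ref{lem:mink} give $|Z|w_0\cdots w_{n-1}\le2$. So $|Z|\le2\Lambda w_n\le4m^{1.01}=o(1)H_n$. Altogether
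\[
b(f,G)\le\Bigl(\frac34+3\tau+o(1)\Bigr)H_n\le\frac45H_n .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:final}
For $n\ge n_0$, the conjecture of Esser, Totaro and Wang holds for $X_f/G$, for every model $(f,G)$ of dimension $n$. Among diagonal models, the largest value of $|{\rm Var}_{(f,G)}|$ is $\frac n{12}H_n$ for even $n$ and $\frac n{12}(1-\frac2m)H_n$ for odd $n$.
\end{corollary}

\begin{proof}
In case (2) of Theorem~\ref{thm:main} we have
\[
|\chi(X_f/G)|\le b(X_f/G)<\Bigl(1-\frac2m\Bigr)H_n .
\]
In case (1), both invariants are given by Theorem~\ref{thm:ETW}. For a diagonal model, $\mu_{(f,G)}=(-1)^n\chi(X_f/G)$ by Proposition~\ref{prop:CR}. The last statement therefore follows from Theorem~\ref{thm:ET}.
\end{proof}

\begin{thebibliography}{ETW}
\small

\bibitem[A]{A} G.~Averkov: On the size of lattice simplices with a single interior lattice point. SIAM J. Discrete Math. {\bf 26} (2012), 515--526.

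\bibitem[AKN]{AKN} G.~Averkov, J.~Kr\"umpelmann, B.~Nill: Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results. Adv. Math. {\bf 274} (2015), 118--166.

\bibitem[BKN]{BKN} G.~Balletti, A.~Kasprzyk, B.~Nill: On the maximum dual volume of a canonical Fano polytope. Forum Math. Sigma {\bf 10} (2022), e109.

\bibitem[CR]{CR} A.~Chiodo, Y.~Ruan: LG/CY correspondence: the state space isomorphism. Adv. Math. {\bf 227} (2011), 2157--2188.

\bibitem[CuR]{CuR} C.~W.~Curtis, I.~Reiner: \emph{Representation theory of finite groups and associative algebras}. Interscience, New York, 1962.

\bibitem[ET]{ET} W.~Ebeling, A.~Takahashi: Variance of the exponents of orbifold Landau--Ginzburg models. arXiv:1203.3947.

\bibitem[ETW]{ETW} L.~Esser, B.~Totaro, C.~Wang: Calabi--Yau varieties of large index. arXiv:2209.04597.

\bibitem[KS1]{KS1} M.~Kreuzer, H.~Skarke: On the classification of quasihomogeneous functions. Commun. Math. Phys. {\bf 150} (1992), 137--147.

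\bibitem[KS2]{KS2} M.~Kreuzer, H.~Skarke: Complete classification of reflexive polyhedra in four dimensions. Adv. Theor. Math. Phys. {\bf 4} (2000), 1209--1230.

\bibitem[P]{P} O.~Pikhurko: Lattice points in lattice polytopes. Mathematika {\bf 48} (2001), 15--24.

\bibitem[Si]{Si} J.~Singh: Smooth Calabi--Yau varieties with large index and Betti numbers. arXiv:2502.07031.

\bibitem[So]{So} K.~Soundararajan: Approximating 1 from below using $n$ Egyptian fractions. arXiv:math/0502247.

\bibitem[V]{V} C.~Vafa: String vacua and orbifoldized LG models. Mod. Phys. Lett. A {\bf 4} (1989), 1169--1185.

\bibitem[X]{X} K.~Xu: Picard ranks and Hodge numbers of Calabi--Yau varieties. arXiv:2611.30618.

\bibitem[Y]{Y} T.~Yasuda: Twisted jets, motivic measures and orbifold cohomology. Compos. Math. {\bf 140} (2004), 396--422.

\end{thebibliography}
\end{document}
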